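\documentclass[12pt]{amsart}

\usepackage{amssymb,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\hker}{\mathrm{Hker}}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\field}{\Bbbk}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\egf}[1]{\mathcal E_{#1}(x)}
\newcommand{\bdot}{\bm\cdot}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bmm}{\mathbf m}
\newcommand{\be}{\mathbf E}
\newcommand{\bl}{\mathbf L}
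\newcommand{\oh}{\overline{\bh}}
\newcommand{\om}{\overline{\bmm}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\rV}{\mathrm V}
\newcommand{\bN}{\mathbb N}

\title[Lagrange's theorem without connectedness]{Lagrange's Theorem for Hopf Monoids without Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar and Lauve proved that a connected Hopf monoid in species, over a field of characteristic $0$, is free over each of its Hopf submonoids. We prove this for every finite dimensional Hopf monoid and every coideal submonoid, and show that the decomposition can be chosen to respect the coaction of the quotient as well. In positive characteristic, a finite dimensional Hopf monoid $\bk$ has the property that all finite dimensional Hopf monoids containing it are free over it if and only if each $\bk[n]$ is a projective $S_n$-module. In every characteristic, the quotient of the exponential generating series is a positive integer times the exponential of a nonnegative series. This leads to necessary and sufficient conditions for two sequences to be the dimension sequences of a Hopf monoid and a Hopf submonoid, in both the linear and the set-theoretic settings.
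\end{abstract}

\maketitle

\section*{Introduction}

A finite group is the disjoint union of the cosets of any subgroup, so its group algebra is free over that of the subgroup. Nichols and Zoeller~\cite{NZ} extended this form of Lagrange's theorem to finite dimensional Hopf algebras. Skryabin~\cite{Skr}, completing work of Masuoka~\cite{Mas}, showed that the subalgebra need only be a one-sided coideal. In infinite dimension freeness may fail~\cite{OS}, although Radford~\cite{Rad} proved that pointed Hopf algebras are free over their Hopf subalgebras.

Aguiar and Lauve~\cite{AL} brought the theorem to the category of species. They showed that if $\bh$ is a finite dimensional \emph{connected} Hopf monoid over a field of \emph{characteristic $0$} and $\bk$ is a Hopf submonoid, then
\begin{equation}\label{e:lagrange}
\bh\cong\bk\bdot\bq,\qquad \bq=\bh/\bk_+\bh,
\end{equation}
as left $\bk$-modules. They deduced necessary conditions on the dimensions of the components of $\bh$ and $\bk$. Connectedness means that the Hopf algebra $\bh[\emptyset]$ is trivial, so this result contains neither the theorem for groups nor that for Hopf algebras.

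Our main result (Theorem~\ref{t:main}) removes this hypothesis. In characteristic $0$, it gives~\eqref{e:lagrange} for every finite dimensional Hopf monoid $\bh$ and every left coideal submonoid $\bk$, by an isomorphism that is at once left $\bk$-linear and right $\bq$-colinear. In arbitrary characteristic, it gives the same conclusion when the groups $\Ext^1_{\field S_n}(\bq[n],\bk[n])$ vanish, and it gives~\eqref{e:lagrange} up to a filtration with no hypothesis at all.

Three further results complete the picture. First, a Hopf monoid $\bk$ satisfies~\eqref{e:lagrange} inside every $\bh$ if and only if all the $S_n$-modules $\bk[n]$ are projective (Theorem~\ref{t:sharp}). In particular, the theorem of~\cite{AL} does not extend as stated to any positive characteristic. Second, if the components are allowed to be infinite dimensional, then in characteristic $0$ freeness over a Hopf submonoid with bijective antipode is decided on the empty set (Theorem~\ref{t:infinite}). Third, the index of $\bk$ in $\bh$ has a special form (Theorem~\ref{t:index}): the exponential generating series satisfy
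\[
\frac{\egf{\bh}}{\egf{\bk}}=d_0\exp\Bigl(\sum_{n\geq1}d_n\frac{x^n}{n!}\Bigr)
\quad\text{with all }d_n\in\bN.
\]
Together with the same condition on $\egf{\bk}$ itself, this is the only restriction on the two dimension sequences (Theorem~\ref{t:converse}).

Skryabin's theorem is an input to our proofs, and we do not reprove it. We pass from the empty set to all finite sets by adapting the leading term argument of Milnor and Moore~\cite[Section~4]{MM} to a base that is not a field. For related freeness results over coideal subalgebras of connected Hopf algebras, see Heckenberger and Schneider~\cite[Section~6.3]{HS} and the relative Poincar\'e--Birkhoff--Witt theorem of Zhou, stated in~\cite[Theorem~2.12]{YZ}. The numerical conditions of~\cite{AL} were strengthened by Aguiar and Mahajan~\cite{AM13,AM14}, still under connectedness. The connected case of Theorem~\ref{t:index} can be extracted from known structure theory, as we explain in Section~\ref{ss:index}. The general case requires a different argument, for which we use the derivative of a species.

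Section~\ref{s:algebras} recalls what we need about Hopf algebras. Section~\ref{s:monoids} contains the freeness theorems, and Section~\ref{s:dimensions} the results on dimensions. Section~\ref{s:applications} gives examples and treats set-theoretic Hopf monoids.

The field $\field$ is arbitrary unless we say otherwise. Species are finite dimensional, except in Lemmas~\ref{l:leading} and~\ref{l:basis} and in Section~\ref{ss:infinite}. We use Sweedler's notation without summation signs.

\section{Lagrange's theorem for coideal subalgebras}\label{s:algebras}

Let $H$ be a Hopf algebra. A \emph{left coideal subalgebra} is a subalgebra $K$ with $\Delta(K)\subseteq H\otimes K$. Put $K_+=K\cap\ker(\epsilon)$. Then $Q=H/K_+H$ is a quotient coalgebra of $H$; let $\pi:H\to Q$ be the projection. An \emph{$(H,K)$-Hopf module} is a left $K$-module $V$ with a left $H$-comodule structure $\rho(v)=v_{-1}\otimes v_0$ such that $\rho(av)=\Delta(a)\rho(v)$ for $a\in K$ and $v\in V$.

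\begin{theorem}\label{t:skryabin}
Let $H$ be a finite dimensional Hopf algebra and $K$ a left coideal subalgebra. Every $(H,K)$-Hopf module is a free $K$-module. Moreover, there is an isomorphism
\[
\psi:H\to K\otimes Q
\]
of left $K$-modules and right $Q$-comodules.
\end{theorem}

This is Skryabin's theorem~\cite[Theorem~6.1]{Skr}, applied to $H$ with the opposite coproduct. The second assertion is called the \emph{normal basis property}.

Fix such a $\psi$ and put $\gamma=(\id\otimes\epsilon)\psi:H\to K$. This map is left $K$-linear, and colinearity of $\psi$ gives
\[
\psi(x)=\gamma(x_1)\otimes\pi(x_2).
\]
Because symmetric groups will act on our Hopf modules, we need freeness in a functorial form. The following statement belongs to the theory of cleft extensions~\cite{MD}; we include a proof.

\begin{proposition}\label{p:natural}
Let $H$ and $K$ be as in Theorem~\ref{t:skryabin}. For each finite dimensional $(H,K)$-Hopf module $V$, the map
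\[
\psi_V:V\to K\otimes(V/K_+V),\qquad v\mapsto\gamma(v_{-1})\otimes[v_0],
\]
is an isomorphism of left $K$-modules, natural in $V$.
\end{proposition}

\begin{proof}
Naturality is clear. Put $W=V/K_+V$ and regard $H\otimes W$ as a Hopf module through its first factor. Since $\Delta(K)\subseteq H\otimes K$ and $K$ acts on $W$ through $\epsilon$, the map
\[
j:V\to H\otimes W,\qquad v\mapsto v_{-1}\otimes[v_0],
\]
is a morphism of Hopf modules. In particular, $\psi_V=(\gamma\otimes\id)j$ is $K$-linear.

Let $N=\ker(j)$. Applying $\epsilon\otimes\id$ shows that $N\subseteq K_+V$. The Hopf module $V/N$ is free, so $N$ is a direct summand of the $K$-module $V$, and hence $N=N\cap K_+V=K_+N$. As $N$ is also free, $N=0$.

Let $\bar\jmath:W\to Q\otimes W$ be the map induced by $j$. Then
\[
(\id\otimes\bar\jmath)\psi_V(v)=\gamma(v_{-2})\otimes\pi(v_{-1})\otimes[v_0]=(\psi\otimes\id)j(v),
\]
so $\psi_V$ is injective. Its source and target have the same dimension because $V$ is free.
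\end{proof}

We also use the fundamental theorem of Hopf modules~\cite[Theorem~1.9.4]{Mon}, which holds for any Hopf algebra $H$. It states that if $M$ is a right $H$-Hopf module and $R$ is its space of coinvariants, then the action $R\otimes H\to M$ is an isomorphism of right Hopf modules. Consequently $m\mapsto[m_0]\otimes m_1$ is a bijection from $M$ to $(M/MH_+)\otimes H$.

\section{Lagrange's theorem for coideal submonoids}\label{s:monoids}

We fix notation, state and prove the main theorem, and then examine its remaining hypotheses. Our reference for Hopf monoids is~\cite[Chapter~8]{AM10}.

\subsection{Hopf monoids and coideal submonoids}

A \emph{species} $\bp$ assigns a vector space $\bp[I]$ to each finite set $I$, functorially with respect to bijections~\cite{Joy}. It amounts to the sequence of $S_n$-modules $\bp[n]=\bp[\{1,\dots,n\}]$. It is \emph{finite dimensional} if each of these is, and then we put
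\[
\egf{\bp}=\sum_{n\geq0}\dim\bp[n]\,\frac{x^n}{n!}.
\]
The \emph{Cauchy product}, defined by
\[
(\bp\bdot\bq)[I]=\bigoplus_{S\sqcup T=I}\bp[S]\otimes\bq[T],
\]
is a symmetric monoidal structure, and $\egf{\bp\bdot\bq}=\egf{\bp}\,\egf{\bq}$. Monoids, modules and their duals are understood with respect to it. A left module over a monoid $\bk$ is \emph{free} if it is isomorphic to $\bk\bdot\bp$ for some species $\bp$.

In a bimonoid $\bh$, we write $ax\in\bh[A\sqcup B]$ for the product of $a\in\bh[A]$ and $x\in\bh[B]$, and $\Delta_{S,T}:\bh[S\sqcup T]\to\bh[S]\otimes\bh[T]$ for the components of the coproduct. When $S\sqcup T=A\sqcup B$, these satisfy
\begin{equation}\label{e:compat}
\Delta_{S,T}(ax)=\Delta_{S\cap A,\,T\cap A}(a)\;\Delta_{S\cap B,\,T\cap B}(x),
\end{equation}
where tensors are multiplied factor by factor. The counit vanishes on nonempty sets. A bimonoid $\bh$ is a \emph{Hopf monoid} if and only if the bialgebra $\bh[\emptyset]$ is a Hopf algebra~\cite[Proposition~8.10]{AM10}. It is \emph{connected} if $\bh[\emptyset]=\field$.

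A \emph{left coideal submonoid} of a Hopf monoid $\bh$ is a submonoid $\bk$ such that $\Delta(\bk)\subseteq\bh\bdot\bk$. Every Hopf submonoid is one. From now on we write
\[
H=\bh[\emptyset]\qand K=\bk[\emptyset],
\]
so that $K$ is a left coideal subalgebra of $H$. Two ideals of $\bk$, which coincide in the connected case, must now be distinguished. One is $\bk_+=\bk\cap\ker(\epsilon)$. The other is $\bk_{>0}$, which is zero on the empty set and agrees with $\bk$ elsewhere.

For $a$ in $\bk_+$, the element $\Delta(a)-a\otimes1$ lies in $\bh\bdot\bk_+$. Hence the right ideal $\bk_+\bh$ is a coideal, and
\[
\bq=\bh/\bk_+\bh
\]
is a quotient comonoid of $\bh$ with $\bq[\emptyset]=Q$. The projection $\pi:\bh\to\bq$ makes $\bh$ a right $\bq$-comodule.

\subsection{Lagrange's theorem for finite dimensional Hopf monoids}

\begin{theorem}\label{t:main}
Let $\bh$ be a finite dimensional Hopf monoid, $\bk$ a left coideal submonoid, and $\bq=\bh/\bk_+\bh$.
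\begin{itemize}
\item[(i)] There is an increasing, exhaustive filtration of $\bh$ by left $\bk$-submodules whose associated graded module is isomorphic to $\bk\bdot\bq$. In particular, $\egf{\bh}=\egf{\bk}\,\egf{\bq}$.
\item[(ii)] If $\bh$ is a free left $\bk$-module, then there is an isomorphism
\[
\bh\cong\bk\bdot\bq
\]
of left $\bk$-modules and right $\bq$-comodules.
\item[(iii)] Such an isomorphism exists if $\Ext^1_{\field S_n}(\bq[n],\bk[n])=0$ for all $n\geq1$. In particular, it always exists in characteristic $0$.
\end{itemize}
\end{theorem}

The theorem of Aguiar and Lauve is the module part of (iii) when $\bh$ is connected, $\bk$ is a Hopf submonoid, and the characteristic is $0$. Two lemmas and a proposition precede the proof. We state them for Hopf modules, since Section~\ref{s:dimensions} requires this generality.

An \emph{$(\bh,\bk)$-Hopf module} is a left $\bk$-module $\bmm$ with a left $\bh$-comodule structure $\rho$ such that
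\begin{equation}\label{e:hopfmod}
\rho_{S,T}(am)=\Delta_{S\cap A,\,T\cap A}(a)\;\rho_{S\cap B,\,T\cap B}(m)
\end{equation}
for $a\in\bk[A]$, $m\in\bmm[B]$ and $S\sqcup T=A\sqcup B$. An example is $\bh$ itself. Put
\[
\om=\bmm/\bk_{>0}\bmm.
\]
Taking $S=\emptyset$ in~\eqref{e:hopfmod} shows that $\rho_{\emptyset,T}$ maps $(\bk_{>0}\bmm)[T]$ into $H\otimes(\bk_{>0}\bmm)[T]$. Thus each $\om[T]$ is an $(H,K)$-Hopf module, and bijections of finite sets induce morphisms of such. In the finite dimensional case, Proposition~\ref{p:natural} therefore yields a $K$-linear isomorphism of species
\begin{equation}\label{e:bar}
\om\cong K\otimes(\bmm/\bk_+\bmm).
\end{equation}

In the two lemmas, $\bk$ is a left coideal submonoid of a Hopf monoid $\bh$, and dimensions are arbitrary.

\begin{lemma}\label{l:leading}
Let $V$ be an $(H,K)$-Hopf module that is projective over $K$. For each finite set $S$, the map
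\[
\beta:\bk[S]\otimes_KV\to\bh[S]\otimes V,\qquad a\otimes v\mapsto\Delta_{S,\emptyset}(a)\,\rho(v),
\]
is injective.
\end{lemma}

\begin{proof}
The map is well defined because $\Delta_{S,\emptyset}(a)\in\bh[S]\otimes K$, and $\Delta_{S,\emptyset}(ab)\rho(v)=\Delta_{S,\emptyset}(a)\rho(bv)$ for $b\in K$.

Right multiplication and $\Delta_{S,\emptyset}$ make $\bh[S]$ a right $H$-Hopf module. Its space of coinvariants is
\[
R=\{r\in\bh[S]\mid\Delta_{S,\emptyset}(r)=r\otimes1\}.
\]
We identify $\bh[S]$ with $R\otimes H$ by multiplication, so that $\Delta_{S,\emptyset}$ becomes $\id\otimes\Delta$. If $a\in\bk[S]$, then $(\id\otimes\Delta)(a)\in R\otimes H\otimes K$, and applying $\epsilon$ to the middle factor gives $a\in R\otimes K$. Thus $\bk[S]$ is a right $K$-submodule of $R\otimes K$. Since $V$ is projective, the induced map
\[
\bk[S]\otimes_KV\to(R\otimes K)\otimes_KV=R\otimes V
\]
is injective. For $r\in R$ and $b\in K$ we have
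\[
\Delta_{S,\emptyset}(rb)\,\rho(v)=(r\otimes1)\,\rho(bv).
\]
Hence $\beta$ is the preceding injection followed by $\id\otimes\rho:R\otimes V\to R\otimes H\otimes V$, which is injective by counitality.
\end{proof}

\begin{lemma}\label{l:basis}
Let $\bmm$ be an $(\bh,\bk)$-Hopf module such that each $\om[T]$ is projective over $K$. For each $T$, choose a $K$-linear section $s_T:\om[T]\to\bmm[T]$ of the projection. Then for each finite set $I$ the map
\[
\varphi_I:\bigoplus_{S\sqcup T=I}\bk[S]\otimes_K\om[T]\to\bmm[I],\qquad a\otimes v\mapsto a\,s_T(v),
\]
is bijective.
\end{lemma}

The sections are not required to be natural in $T$, so the maps $\varphi_I$ need not form a morphism of species.

\begin{proof}
The space $\bmm[I]$ is spanned by the image of $s_I$ and the subspaces $\bk[S]\,\bmm[T]$ with $T\subsetneq I$. Surjectivity follows by induction on $\abs I$.

Suppose $z\neq0$ lies in the kernel. Write $z=\sum_{B\subseteq I}z_B$ with $z_B\in\bk[I\setminus B]\otimes_K\om[B]$. Choose $T$ maximal under inclusion with $z_T\neq0$, and put $S=I\setminus T$. Let $\theta$ be the composite
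\[
\bmm[I]\xrightarrow{\rho_{S,T}}\bh[S]\otimes\bmm[T]\to\bh[S]\otimes\om[T].
\]
Take $A\sqcup B=I$, $a\in\bk[A]$ and $m\in\bmm[B]$. By~\eqref{e:hopfmod} and the coideal property,
\[
\rho_{S,T}(am)\in\bh[S]\otimes\bk[T\cap A]\,\bmm[T\cap B].
\]
So $\theta(am)=0$ unless $T\cap A=\emptyset$, that is, unless $T\subseteq B$. By maximality of $T$, we get $\theta\varphi_I(z)=\theta\varphi_I(z_T)$. When $(A,B)=(S,T)$, formula~\eqref{e:hopfmod} reads $\rho_{S,T}(am)=\Delta_{S,\emptyset}(a)\rho_{\emptyset,T}(m)$. Therefore
\[
0=\theta\varphi_I(z_T)=\beta(z_T),
\]
where $\beta$ is the map of Lemma~\ref{l:leading} for $V=\om[T]$. This contradicts $z_T\neq0$.
\end{proof}

\begin{proposition}\label{p:filtration}
Let $\bh$ and $\bk$ be as in Theorem~\ref{t:main}, and let $\bmm$ be a finite dimensional $(\bh,\bk)$-Hopf module. Let $\bmm_{(n)}$ be the $\bk$-submodule generated by the spaces $\bmm[T]$ with $\abs T\leq n$, and put $\bmm_{(-1)}=0$. Then
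\[
\bigoplus_{n\geq0}\bmm_{(n)}/\bmm_{(n-1)}\cong\bk\bdot(\bmm/\bk_+\bmm)
\]
as left $\bk$-modules. In particular, $\egf{\bmm}/\egf{\bk}$ is the exponential generating series of a species.
\end{proposition}

\begin{proof}
Each $\om[T]$ is free over $K$ by Theorem~\ref{t:skryabin}, so Lemma~\ref{l:basis} applies. By surjectivity of the maps $\varphi_T$, the space $\bmm_{(n)}[I]$ is the image under $\varphi_I$ of the summands with $\abs T\leq n$. Hence $\varphi_I$ induces a bijection
\[
\bigoplus_{\substack{S\sqcup T=I\\ \abs T=n}}\bk[S]\otimes_K\om[T]\to\bmm_{(n)}[I]/\bmm_{(n-1)}[I].
\]
When $\abs T=n$, two choices of $s_T$ differ by a map into $(\bk_{>0}\bmm)[T]\subseteq\bmm_{(n-1)}[T]$. So these bijections are independent of the sections, and therefore natural in $I$. They are visibly $\bk$-linear. Now sum over $n$ and apply~\eqref{e:bar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
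Part (i) is Proposition~\ref{p:filtration} for $\bmm=\bh$. For the other parts, let $\gamma:H\to K$ be as in Section~\ref{s:algebras}. We show that the required isomorphism exists as soon as $\gamma$ extends to a morphism of left $\bk$-modules $\Gamma:\bh\to\bk$. We then construct $\Gamma$ under each of the two hypotheses.

Given $\Gamma$, put
\[
\Psi=(\Gamma\bdot\pi)\Delta:\bh\to\bk\bdot\bq.
\]
This is right $\bq$-colinear, since $\Delta$ is coassociative and $\pi$ is a morphism of comonoids. For $b$ in $\bk$ and $y$ in $\bh$ we have $\pi(by)=\epsilon(b)\pi(y)$. As $\Delta(\bk)\subseteq\bh\bdot\bk$, it follows that
\[
\Psi(ax)=\Gamma(a_1x_1)\otimes\pi(a_2x_2)=\Gamma(ax_1)\otimes\pi(x_2)=a\,\Psi(x)
\]
for $a$ in $\bk$. Thus $\Psi$ is left $\bk$-linear. Modulo the action of $\bk_{>0}$, only the component $(\gamma\otimes\pi)\Delta_{\emptyset,I}$ of $\Psi$ survives. The induced map $\oh[I]\to K\otimes\bq[I]$ is therefore $\psi_{\oh[I]}$, which is bijective by Proposition~\ref{p:natural}. By induction on $\abs I$, the map $\Psi$ is surjective. By (i), it is bijective.

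(ii) Suppose $\bh=\bk\bdot\bp$ as left $\bk$-modules. Then $H=K\otimes\bp[\emptyset]$. The projections
\[
\bh[I]\to\bk[I]\otimes\bp[\emptyset]=\bk[I]\otimes_KH
\]
form a morphism of left $\bk$-modules that is the identity on the empty set. Composing with $a\otimes x\mapsto a\gamma(x)$ gives $\Gamma$.

(iii) Let $n\geq1$. Suppose $\Gamma$ has been defined, naturally, on sets of size less than $n$, and is $\bk$-linear in that range. Put $I=\{1,\dots,n\}$ and $D=(\bk_{>0}\bh)[I]$. In Lemma~\ref{l:basis} for $\bmm=\bh$, the summands with $S\neq\emptyset$ are mapped bijectively onto $D$. We may thus define $\Gamma:D\to\bk[I]$ by
\[
\Gamma\bigl(a\,s_T(v)\bigr)=a\,\Gamma\bigl(s_T(v)\bigr).
\]
Expanding an element $x\in\bh[T]$ by means of $\varphi_T$, we find that
\begin{equation}\label{e:Gamma}
\Gamma(ax)=a\,\Gamma(x)\quad\text{for all $a\in\bk[S]$, $x\in\bh[T]$, $S\sqcup T=I$, $S\neq\emptyset$.}
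\end{equation}
The actions of $K$ and $S_n$ on $\bh[n]$ commute. By~\eqref{e:Gamma} and the induction hypothesis, $\Gamma:D\to\bk[n]$ is linear over the algebra $\Lambda=K\otimes\field S_n$.

By~\eqref{e:bar}, there are isomorphisms of $\Lambda$-modules
\[
\bh[n]/D\cong K\otimes\bq[n]\cong\Lambda\otimes_{\field S_n}\bq[n].
\]
Since $\Lambda$ is free over $\field S_n$,
\[
\Ext^1_\Lambda\bigl(\bh[n]/D,\,\bk[n]\bigr)\cong\Ext^1_{\field S_n}\bigl(\bq[n],\bk[n]\bigr)=0.
\]
So $\Gamma$ extends from $D$ to a $\Lambda$-linear map $\bh[n]\to\bk[n]$. Being $S_n$-linear, the extension defines $\Gamma$ naturally on all sets of size $n$. It is $K$-linear and satisfies~\eqref{e:Gamma}, so the induction is complete.

In characteristic $0$, the $\Ext$ groups vanish by Maschke's theorem.
\end{proof}

There is a dual statement. For a morphism of Hopf monoids $f:\bh\to\bk$, let $\hker(f)$ be the submonoid of $\bh$ consisting of the elements $x$ with $(f\bdot\id)\Delta(x)=1\otimes x$.

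\begin{corollary}\label{c:dual}
Let $f:\bh\to\bk$ be a surjective morphism of finite dimensional Hopf monoids over a field of characteristic $0$. Then $\bh\cong\bk\bdot\hker(f)$ as left $\bk$-comodules and right $\hker(f)$-modules.
\end{corollary}

\begin{proof}
The dual $\bk^*$ is a Hopf submonoid of $\bh^*$, and $\hker(f)$ is the annihilator in $\bh$ of $(\bk^*)_+\bh^*$. Apply Theorem~\ref{t:main} to $\bk^*\subseteq\bh^*$ and take the transpose of the resulting isomorphism.
\end{proof}

\subsection{Positive characteristic}

The hypothesis in Theorem~\ref{t:main}(iii) cannot be omitted. To see this we use Hadamard products, in the manner of~\cite[Section~3.2]{AL}. The \emph{Hadamard product} of two Hopf monoids, $(\bh\times\bk)[I]=\bh[I]\otimes\bk[I]$, is again a Hopf monoid~\cite[Section~8.13]{AM10}. Its unit object is the exponential species $\be$, for which each $\be[n]$ is the trivial $S_n$-module.

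Let $\bl$ be the Hopf monoid of linear orders under concatenation and restriction. Sending every linear order to $1$ defines a surjective morphism $\bl\to\be$. Its dual embeds $\be$ in $\bl^*$. Hence every Hopf monoid $\bk\cong\be\times\bk$ is a Hopf submonoid of $\bl^*\times\bk$.

\begin{theorem}\label{t:sharp}
For a finite dimensional Hopf monoid $\bk$, the following are equivalent.
\begin{itemize}
\item[(i)] Every finite dimensional Hopf monoid that contains $\bk$ as a Hopf submonoid is a free left $\bk$-module.
\item[(ii)] The left $\bk$-module $\bl^*\times\bk$ is free.
\item[(iii)] Each $\bk[n]$ is a projective $\field S_n$-module.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose $\bl^*\times\bk\cong\bk\bdot\bp$. Then $\dim\bp[\emptyset]=1$, so $\bk[n]$ is a direct summand of the $S_n$-module $\bl^*[n]\otimes\bk[n]$. The latter is free, since $\bl^*[n]$ is the regular representation. This gives (iii). Finally, projective modules over the group algebra of a finite group are injective, so (iii) implies (i) by Theorem~\ref{t:main}(iii).
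\end{proof}

\begin{example}
In characteristic $p>0$, the trivial $S_p$-module is not projective. Thus $\bl^*$ is not free over $\be$, although both are connected and commutative. On the other hand, over any field, every finite dimensional Hopf monoid containing $\bl$ is free over it.
\end{example}

\subsection{Infinite dimensional Hopf monoids}\label{ss:infinite}

A Hopf algebra is a Hopf monoid concentrated on the empty set. The example of Oberst and Schneider (see~\cite{OS} and~\cite[Example~3.5.2]{Mon}) therefore shows that freeness can fail when $H$ is infinite dimensional. The nonempty sets, however, contribute no further obstruction.

\begin{theorem}\label{t:infinite}
Let $\bh$ be a Hopf monoid of arbitrary dimensions over a field of characteristic $0$. Let $\bk$ be a Hopf submonoid such that the antipode $\sigma$ of $K$ is bijective. Then $\bh$ is a free left $\bk$-module if and only if $H$ is a free left $K$-module. In that case, $\bh\cong\bk\bdot(\bh/\bk_+\bh)$ as left $\bk$-modules.
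\end{theorem}

\begin{proof}
If $\bh\cong\bk\bdot\bp$ as left $\bk$-modules, then $H\cong K\otimes\bp[\emptyset]$ and $\bh/\bk_+\bh\cong\bp$.

Conversely, fix an isomorphism $H\cong K\otimes U$ of left $K$-modules. Since $\bk$ is a subcomonoid, \eqref{e:compat} shows that $\Delta_{I,\emptyset}$ maps $(\bk_{>0}\bh)[I]$ into $(\bk_{>0}\bh)[I]\otimes H$. So $\oh[I]$ is a right $H$-Hopf module. Put $W_I=\oh[I]/\oh[I]H_+$, which is a left $K$-module. The fundamental theorem gives a bijection
\[
\oh[I]\to W_I\otimes H\cong W_I\otimes K\otimes U.
\]
By~\eqref{e:compat}, it is $K$-linear for the diagonal action on $W_I\otimes K$. Moreover, the map
\[
K\otimes W_I\to W_I\otimes K,\qquad a\otimes w\mapsto a_1w\otimes a_2,
\]
carries the action on the first factor to the diagonal action, and has inverse $w\otimes a\mapsto a_2\otimes\sigma^{-1}(a_1)w$. All these maps are natural in $I$. We obtain a $K$-linear isomorphism of species $\oh\cong K\otimes\bp$, where $\bp[I]=W_I\otimes U$.

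By Maschke's theorem, the resulting morphism of species $\bp\to\oh$ lifts to $\bh$. Extending the lift $K$-linearly gives sections $s_T$ that are natural in $T$. For this choice, the maps of Lemma~\ref{l:basis} form an isomorphism of left $\bk$-modules $\bk\bdot\bp\to\bh$.
\end{proof}

For instance, the theorem applies whenever $H$ is pointed. In that case $H$ is free over $K$ by~\cite{Rad}, and the antipode of $K$ is bijective by~\cite[Corollary~5.2.11]{Mon}.

\section{The dimension sequence of a coideal submonoid}\label{s:dimensions}

By Theorem~\ref{t:main}(i), the series $\egf{\bh}/\egf{\bk}$ has nonnegative coefficients. In this section we determine exactly which series occur.

\subsection{The form of the index}\label{ss:index}

Let $a=(a_n)_{n\geq0}$ be a sequence of integers with $a_0>0$. Its \emph{cumulants} are the rational numbers $c_n(a)$ defined by
\[
\sum_{n\geq0}a_n\frac{x^n}{n!}=a_0\exp\Bigl(\sum_{n\geq1}c_n(a)\frac{x^n}{n!}\Bigr).
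\]
We write $c_n(\bp)$ when $a_n=\dim\bp[n]$.

\begin{theorem}\label{t:index}
Let $\bk$ be a left coideal submonoid of a finite dimensional Hopf monoid $\bh$. The cumulants of $\bk$ and $\bh$ are integers, and
\[
0\leq c_n(\bk)\leq c_n(\bh)\quad\text{for all }n\geq1.
\]
Consequently, $\egf{\bh}/\egf{\bk}=d_0\exp\bigl(\sum_{n\geq1}d_nx^n/n!\bigr)$ with all $d_n\in\bN$.
\end{theorem}

The proof uses the \emph{derivative} $\bp'$ of a species~\cite{Joy}. It is defined by $\bp'[I]=\bp[I^+]$, where $I^+$ is $I$ with a new element $\ast$ adjoined. Its generating series is the derivative of $\egf{\bp}$. So if $\bp[\emptyset]\neq0$, then
\begin{equation}\label{e:logder}
\frac{\egf{\bp'}}{\egf{\bp}}=\sum_{n\geq0}c_{n+1}(\bp)\frac{x^n}{n!}.
\end{equation}
We treat $\bh'$ as one treats a bicovariant bimodule of differential forms on a Hopf algebra~\cite{Wor}.

\begin{proof}
Left and right multiplication make $\bh'$ an $\bh$-bimodule. The maps
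\[
\Delta_{S,T^+}:\bh'[I]\to\bh[S]\otimes\bh'[T]
\qand
\Delta_{S^+,T}:\bh'[I]\to\bh'[S]\otimes\bh[T],
\]
for $S\sqcup T=I$, define a left coaction $\rho$ and a right coaction $\delta$. These commute by coassociativity. By~\eqref{e:compat}, the left structures make $\bh'$ a left $\bh$-Hopf module, and the right structures make it a right $\bh$-Hopf module.

In particular, $\bh'$ is an $(\bh,\bk)$-Hopf module. Since $\bk$ is a left coideal submonoid, $\bk'$ is a Hopf submodule. Proposition~\ref{p:filtration} for $\bk'$, together with~\eqref{e:logder}, gives $c_n(\bk)\in\bN$.

To compare $\bk$ with $\bh$, consider the subspecies
\[
\bu=\delta^{-1}(\bh'\bdot\bk)
\]
of $\bh'$. It contains $\bk'$, by the coideal property. We claim that it is an $(\bh,\bk)$-Hopf submodule of $\bh'$. For $a\in\bk[A]$ and $u\in\bu[B]$,
\[
\Delta_{S^+,T}(au)=\Delta_{S\cap A,\,T\cap A}(a)\;\Delta_{(S\cap B)^+,\,T\cap B}(u).
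\]
Both tensors on the right have their second factor in $\bk$, so $au$ lies in $\bu$. Also,
\[
(\id\bdot\delta)\rho(\bu)=(\rho\bdot\id)\delta(\bu)\subseteq\bh\bdot\bh'\bdot\bk,
\]
so $\rho(\bu)\subseteq\bh\bdot\bu$. This proves the claim.

We next compute the generating series of $\bu$. The fundamental theorem of Hopf modules holds for Hopf monoids in any braided monoidal category with equalizers~\cite[Theorem~3.4]{Tak}. It provides a species $\br$ and an isomorphism of right $\bh$-Hopf modules $\bh'\cong\br\bdot\bh$. Under it, $\bu$ corresponds to the preimage of $\br\bdot\bh\bdot\bk$ by $\id\bdot\Delta$. This preimage contains $\br\bdot\bk$ because $\bk$ is a left coideal. Applying the counit to the middle factor gives the reverse inclusion. Hence $\bu\cong\br\bdot\bk$ as species, and
\[
\frac{\egf{\bu}}{\egf{\bk}}=\egf{\br}=\frac{\egf{\bh'}}{\egf{\bh}}.
\]

It follows from~\eqref{e:logder} that
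\[
\sum_{n\geq0}\bigl(c_{n+1}(\bh)-c_{n+1}(\bk)\bigr)\frac{x^n}{n!}
=\frac{\egf{\bu}-\egf{\bk'}}{\egf{\bk}}
=\frac{\egf{\bu/\bk'}}{\egf{\bk}}.
\]
Proposition~\ref{p:filtration}, applied to the Hopf module $\bu/\bk'$, shows that $d_n=c_n(\bh)-c_n(\bk)$ lies in $\bN$ for $n\geq1$. Finally, $d_0=\dim H/\dim K=\dim Q$.
\end{proof}

\begin{remark}
For connected $\bh$, the inequalities can also be obtained from known results, and we claim only a new proof in that case. Filter $\bh$ by the powers of $\bh_+$ and give $\bk$ the induced filtration. The associated graded Hopf monoids are cocommutative (compare~\cite{AM20}). By the Poincar\'e--Birkhoff--Witt and Cartier--Milnor--Moore theorems for species~\cite{Sto,AM13}, their cumulants are the dimensions of their primitive parts. In characteristic $0$, this argument shows that $\bq$ has the form $\be\circ\bp$, the species underlying a free commutative monoid. That conclusion is false without connectedness, as the next example shows.
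\end{remark}

\begin{example}
Assume that the characteristic is $0$. For a finite set $I$, consider the Hopf algebra generated by a group-like element $g$ and elements $y_i$, $i\in I$, with
\[
g^2=1,\quad gy_i=-y_ig,\quad y_iy_j=-y_jy_i,\quad\Delta(y_i)=y_i\otimes1+g\otimes y_i.
\]
Let $\bh[I]$ be the $2$-dimensional span of the monomials in which each $y_i$ occurs once. These spaces form a Hopf monoid. Let $\bk$ be the group algebra of $\{1,g\}$, concentrated on the empty set. Then $\bq[n]$ is the sign representation of $S_n$, and $\egf{\bq}=\exp(x)$. But if $(\be\circ\bp)[1]\neq0$, then $(\be\circ\bp)[2]$ contains the trivial representation. So $\bq$ is not of the form $\be\circ\bp$.
\end{example}

\subsection{The converse}

\begin{theorem}\label{t:converse}
Let $a$ and $b$ be sequences of nonnegative integers with $a_0,b_0>0$. Over any field, the following are equivalent.
\begin{itemize}
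\item[(i)] There exist a Hopf monoid $\bh$ and a Hopf submonoid $\bk$ with $\dim\bh[n]=a_n$ and $\dim\bk[n]=b_n$ for all $n$.
\item[(ii)] There exist a Hopf monoid $\bh$ and a left coideal submonoid $\bk$ with these dimensions.
\item[(iii)] The integer $b_0$ divides $a_0$, the cumulants of $a$ and $b$ are integers, and $0\leq c_n(b)\leq c_n(a)$ for all $n\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{t:index}.

Assume (iii). For $n\geq1$, choose sets of colors $D_n\subseteq C_n$ of sizes $c_n(b)$ and $c_n(a)$. A \emph{$C$-partition} of $I$ is a set partition of $I$ in which each block $B$ carries a color from $C_{\abs B}$. Let $\bm\Pi_C[I]$ have the $C$-partitions of $I$ as a basis. Define the product by union. Let $\Delta_{S,T}$ split a $C$-partition in two if $S$ is a union of its blocks, and send it to $0$ otherwise. This is a free commutative Hopf monoid on primitive generators~\cite[Section~11.3]{AM10}, and $\bm\Pi_D$ is a Hopf submonoid. By the exponential formula, their dimension sequences are $a/a_0$ and $b/b_0$.

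Let $G$ be a cyclic group of order $a_0$ and $G_0$ its subgroup of order $b_0$. Regard their group algebras as Hopf monoids concentrated on the empty set. Then $\bh=\field G\bdot\bm\Pi_C$ and $\bk=\field G_0\bdot\bm\Pi_D$ satisfy~(i).
\end{proof}

\section{Applications and examples}\label{s:applications}

\subsection{A complete test for Hopf submonoids}

The test of~\cite[Section~3.1]{AL} asks that the quotient of the cycle index series of $\bh$ by that of $\bk$ be nonnegative. Theorem~\ref{t:converse} is the strongest possible test that depends on dimensions alone. It can exclude a pair that passes the test of~\cite{AL}, and even one that satisfies~\eqref{e:lagrange}.

\begin{example}
Let $\bk$ be the submonoid of $\bl$ spanned by the linear orders on sets of even size. It is the free monoid on the linear orders of length $2$, so it admits a connected Hopf monoid structure~\cite[Section~11.2]{AM10}. Every linear order is uniquely the concatenation of one of even length and one of length at most $1$. Hence $\bl$ is a free left $\bk$-module, and the quotient of cycle index series is $1+x_1$. However,
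\[
c_2(\bk)=2>1=c_2(\bl).
\]
So $\bk$ is not isomorphic, as a species, to a left coideal submonoid of any Hopf monoid with dimension sequence $(n!)_{n\geq0}$.
\end{example}

\subsection{A complete test for Hopf monoids}

Taking $b=(1,0,0,\dotsc)$ in Theorem~\ref{t:converse} gives the following.

\begin{corollary}\label{c:single}
A sequence $a$ of nonnegative integers with $a_0>0$ is the dimension sequence of a Hopf monoid if and only if all its cumulants lie in $\bN$. In that case, $a/a_0$ is the dimension sequence of a connected Hopf monoid.
\end{corollary}

The inequalities $c_2(a)\geq0$ and $c_3(a)\geq0$ read
\[
a_0a_2\geq a_1^2\qand a_0^2a_3\geq3a_0a_1a_2-2a_1^3.
\]
For $a_0=1$, they appear in~\cite[Section~3.3]{AL}. By the last assertion of the corollary, every condition on the dimension sequence of a connected Hopf monoid holds for $a/a_0$ without connectedness. This includes the nonnegativity of the Boolean transform, proved in~\cite{AM14}.

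\subsection{Set-theoretic Hopf monoids}

A \emph{set-theoretic Hopf monoid} is a species of sets $\rH$ with natural maps $\rH[S]\times\rH[T]\to\rH[S\sqcup T]$ and $\rH[S\sqcup T]\to\rH[S]\times\rH[T]$ that satisfy the bimonoid axioms and make $\rH[\emptyset]$ a group; see~\cite{AM13}. Its linearization is a Hopf monoid. We assume that all the sets $\rH[I]$ are finite. Here Lagrange's theorem holds in its original form, as a coset decomposition.

\begin{corollary}\label{c:cosets}
Let $\rK$ be a Hopf submonoid of a set-theoretic Hopf monoid $\rH$. There is a subspecies $\rQ$ of $\rH$ such that multiplication
\[
\coprod_{S\sqcup T=I}\rK[S]\times\rQ[T]\to\rH[I]
\]
is a bijection for every $I$. In particular, the linearization of $\rH$ is free over that of $\rK$ in every characteristic.
\end{corollary}

\begin{proof}
Let $\rV[I]$ consist of the elements of $\rH[I]$ that are not of the form $ax$ with $a\in\rK[S]$ and $S\neq\emptyset$. This set is stable under left multiplication by the group $\rK[\emptyset]$. Let $\lambda:\rH[I]\to\rH[\emptyset]$ be the first component of $\Delta_{\emptyset,I}$. It is invariant under bijections, and $\lambda(gx)=g\lambda(x)$ for $g\in\rH[\emptyset]$.

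Choose a set $R$ of representatives for the cosets $\rK[\emptyset]g$ in $\rH[\emptyset]$, and put $\rQ[I]=\rV[I]\cap\lambda^{-1}(R)$. Then $\rQ$ is a subspecies, and $\rQ[I]$ meets each $\rK[\emptyset]$-orbit in $\rV[I]$ exactly once. The multiplication map is therefore surjective, by induction on $\abs I$.

Let $\bh$ and $\bk$ be the linearizations. The set $\rV[I]$ is a basis of $\oh[I]$, so $\rQ[I]$ is a basis of $\bq[I]=\oh[I]/K_+\oh[I]$. By Theorem~\ref{t:main}(i), the source and target of the multiplication map have the same size.
\end{proof}

Aguiar and Lauve~\cite[Section~3.4]{AL} showed that the enumerating sequence of a nontrivial connected set-theoretic Hopf monoid has nonnegative binomial transform. We can now list all the conditions.

\begin{corollary}\label{c:settest}
Let $a$ and $b$ be sequences of nonnegative integers with $a_0,b_0>0$. They enumerate a set-theoretic Hopf monoid and a Hopf submonoid if and only if they satisfy Theorem~\ref{t:converse}(iii) and, in each sequence, either the term of index $1$ is positive or all terms of positive index vanish.
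\end{corollary}

\begin{proof}
The first condition is necessary by linearization. The second is necessary because, for $i\in I$, the coproduct provides a map $\rH[I]\to\rH[\{i\}]$.

For the converse, keep the notation of the proof of Theorem~\ref{t:converse}. If $a_1=0$, the groups $G_0\subseteq G$ suffice. Otherwise, fix a color $o\in C_1$, chosen in $D_1$ if $b_1>0$. Given a $C$-partition $X$ of $I$ and a subset $S$ of $I$, define $X|_S$ as follows. Keep the blocks of $X$ that lie in $S$, with their colors, and make each remaining element of $S$ a singleton of color $o$. Then $X|_I=X$, and $(X|_S)|_T=X|_T$ for $T\subseteq S$. Restriction also commutes with union.

Hence union and $\Delta_{S,T}(X)=(X|_S,X|_T)$ make the $C$-partitions a set-theoretic Hopf monoid. The $D$-partitions form a Hopf submonoid, since either $o\in D_1$ or all the sets $D_n$ are empty. Taking Cartesian products with $G$ and $G_0$, respectively, gives the required pair.
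\end{proof}

\end{document}
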